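\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,titlesec,hyperref}
\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{para}[subsection]{}
\newtheorem{rmk}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\Alg}{\text{-}\mathsf{Alg}}
\newcommand{\CAT}{\text{-}\mathsf{CAT}}
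\newcommand{\Mnd}{\mathsf{Mnd}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ob}{\operatorname{\mathsf{ob}}}
\newcommand{\colim}{\operatorname{\mathsf{colim}}}
\newcommand{\cf}{\operatorname{\mathsf{cf}}}

\begin{document}

\title{\Large\textbf{A direct proof of the duality between enriched varieties\\ and monads for a subcategory of arities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lucyshyn-Wright and Parker proved that, for a bounded and eleutheric subcategory of arities $\J$ in a suitable $\V$-category, the \textit{$\J$-ary varieties} are dually equivalent to the \textit{$\J$-ary $\V$-monads}. Their proof rests on a theory of free monads and algebraic colimits of monads, built on Kelly's transfinite constructions, and on the monadicity of $\J$-ary monads over signatures. We give a short proof that uses none of these. Free algebras are obtained from a single chain of length $\alpha\cdot\alpha$, where $\alpha$ is a bound for the arities, and each stage of this chain is reduced with respect to its maps into all the algebras of the variety at once. The rest is Beck's theorem and a calculation. The proof also shows that the hypothesis of properness or cowellpoweredness in the original theorem can be omitted.
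\end{abstract}

\section{Introduction}

A variety of algebras is specified by listing operations and equations, and a finitary monad on the category of sets records the same information without reference to a presentation. The duality between the two goes back to Lawvere \cite{Lawvere} and Linton \cite{Linton}. Kelly and Power \cite{KellyPower} and Lack \cite{Lack} developed presentations of finitary monads enriched in a closed category $\V$, and Bourke and Garner \cite{BG} treated general \textit{subcategories of arities} $\J\hookrightarrow\C$, all in the locally presentable setting.

Lucyshyn-Wright and Parker \cite{Diag} established the duality without local presentability. In their \textit{diagrammatic $\J$-presentations}, an operation on an object $A$ is a morphism $\C(J,A)\to\C(C,A)$ with $J\in\ob\J$, and an equation is any parallel pair of such operations that is $\V$-natural in the algebra $A$. When $\J$ is \textit{bounded} and \textit{eleutheric}, they prove that the algebras of such a presentation are the algebras of a $\J$-ary $\V$-monad, and that this yields a dual equivalence between $\J$-ary varieties and $\J$-ary $\V$-monads \cite[Theorems 5.20 and 5.26]{Diag}.

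Their proof translates diagrammatic presentations into those of \cite{Pres} and then invokes three results of that paper: the existence of algebraically free $\J$-ary monads, the existence of algebraic colimits of $\J$-ary monads, and the monadicity of $\J$-ary monads over signatures. The first two build on Kelly's theory of transfinite constructions \cite{KellyTrans}, and the third also uses a theorem of Lack \cite{Lack}. The subsequent paper \cite{Struct} develops monad--theory equivalences with the existence of free algebras as an axiom, which is then verified in classes of examples. We know of no other proof of the duality at the generality of \cite{Diag}.

In the present paper we prove both theorems directly. The only substantial step is the construction of free algebras, and the obstacle is that boundedness controls only those chains whose morphisms lie in the right class $\M$ of a given factorization system $(\E,\M)$. The usual free-algebra chain need not be of this kind. We therefore build a chain that is. Each stage carries a morphism to every algebra of the variety, and we replace it by the smallest $\E$-quotient through which all these morphisms factor. Every morphism of the resulting chain is automatically in $\M$, so every stage of cofinality $\alpha$ is an algebra for the signature. We impose the equations on each such stage as we pass it, and stage $\alpha\cdot\alpha$ is the free algebra.

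Thus there is no separate convergence argument, no passage between kinds of presentation, and no construction in a category of monads. The assumption in \cite{Diag} that the factorization system is proper or that $\C$ is $\E$-cowellpowered is never used. Apart from elementary category theory, we quote only the two classical facts about monads stated in \ref{classical}.

Most of our ingredients are old. The tightness condition is Kelly's \cite{KellyTrans}, and the use of generated subalgebras to obtain free algebras goes back at least to Barr \cite{Barr}. Our chain is a modification of the \textit{algebraic chains} of Koubek and Reiterman \cite{KR} (see also \cite{Bourke}), written in the doubly indexed form used by Pitts and Steenkamp \cite{PS} and van den Berg \cite{vdB}. The factorization of large sources by means of cointersections is standard \cite{Tholen}, \cite[\S 15]{AHS}. Fiore and Hur \cite{FH} impose natural equations by repeated coequalizers, after first constructing free algebras for the signature; they assume preservation of colimits of chains or of epimorphisms, neither of which is available here. The presentation of a monad in \S\ref{sec:duality} is the standardized presentation of \cite[\S 8]{Diag}, which enriches the algebras for a relative monad of \cite{ACU}. Our contribution is to run an algebraic chain through reduced sources, treating operations and equations in the same recursion. We have not found this combination in the literature.

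The paper is arranged as follows. In \S\ref{sec:background} we fix the hypotheses and definitions. In \S\ref{sec:initial} we prove an initial algebra theorem for ordinary categories. In \S\ref{sec:monadic} we deduce that $\J$-ary varieties are monadic, and in \S\ref{sec:duality} we prove the converse and the duality.

\section{Background and standing assumptions}\label{sec:background}

Our notation for enriched categories follows \cite{Kelly}. As in \cite{Diag}, sets may be large unless they are called small. We write $V\otimes C$ and $[V,C]$ for tensors and cotensors, and $\C_0$ for the underlying category of $\C$.

\begin{para}\label{tight}
Let $(\E,\M)$ be an orthogonal factorization system on a cocomplete category. The class $\E$ is closed under composition, pushouts, coproducts, and any \textbf{cointersections} (wide pushouts) that exist. A cocone $(Y_i\to Y)$ on a small diagram is an \textbf{$\M$-cocone} if its components lie in $\M$, and is \textbf{$\E$-tight} if the induced morphism $\colim_iY_i\to Y$ lies in $\E$. Let $\alpha$ be an infinite regular cardinal. A functor between two categories so equipped is \textbf{$\alpha$-bounded} if it sends each $\E$-tight $\M$-cocone on a small $\alpha$-filtered diagram to an $\E$-tight cocone. \qed
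\end{para}

\begin{para}\label{assumptions}
We fix a locally small, complete and cocomplete symmetric monoidal closed category $\V$, and a cocomplete and cotensored $\V$-category $\C$. They carry enriched factorization systems $(\E,\M)$ and $(\E_\C,\M_\C)$, of which we use only the underlying ordinary factorization systems. Each $\C(C,-)$ sends $\M_\C$ into $\M$, and $\C$ has cointersections of arbitrary, possibly large, families of $\E_\C$-morphisms.

We also fix a small, full and dense sub-$\V$-category $\iota:\J\hookrightarrow\C$. Colimits weighted by the $\V$-functors $\C(\iota-,C):\J^\op\to\V$ $(C\in\ob\C)$ are called \textbf{$\Phi_\J$-colimits}. We assume that $\J$ is
\begin{itemize}
\item \textbf{eleutheric}: each $\C(J,-)$ with $J\in\ob\J$ preserves $\Phi_\J$-colimits;
\item \textbf{bounded}: for some $\alpha$, each $\C(J,-):\C_0\to\V_0$ with $J\in\ob\J$ is $\alpha$-bounded.
\end{itemize}
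These are the hypotheses of \cite[2.1, 2.2]{Diag}, with properness and cowellpoweredness omitted.

A $\V$-monad $\T=(T,\eta,\mu)$ on $\C$ is \textbf{$\J$-ary} if $T$ preserves $\Phi_\J$-colimits, or equivalently left Kan extensions along $\iota$. Such monads form a full subcategory $\Mnd_\J(\C)$ of the category $\Mnd(\C)$ of $\V$-monads on $\C$. An object of the slice $\V\CAT/\C$ is \textbf{strictly $\J$-monadic} if it is isomorphic to $\T\Alg$ for some $\J$-ary $\T$. \qed
\end{para}

\begin{defn}[{\cite[\S 5]{Diag}}]\label{presentation}
A \textbf{free-form $\J$-signature} is a small set $\cS$ in which each element $\sigma$ has an arity $J_\sigma\in\ob\J$ and a parameter $C_\sigma\in\ob\C$. An \textbf{$\cS$-algebra} is an object $A$ of $\C$ with morphisms $\sigma^A:\C(J_\sigma,A)\to\C(C_\sigma,A)$ $(\sigma\in\cS)$. Equivalently, it is an algebra $a:HA\to A$ for the $\V$-functor
\[ H=\coprod_{\sigma\in\cS}\C(J_\sigma,-)\otimes C_\sigma . \]
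The hom-object $\cS\Alg(A,B)$ is the equalizer of the pair
\begin{equation}\label{eq:hom}
\C(A,B)\rightrightarrows\C(HA,B),\qquad f\mapsto f\circ a,\quad f\mapsto b\circ Hf .
\end{equation}
We write $U:\cS\Alg\to\C$ for the forgetful $\V$-functor.

A \textbf{diagrammatic $\J$-presentation} $\cP=(\cS,\sfE)$ consists of $\cS$ and a small family $\sfE$ of \textbf{diagrammatic equations}, that is, of pairs of $\V$-natural transformations $\omega_\delta,\nu_\delta:\C(J_\delta,U-)\rightrightarrows\C(C_\delta,U-)$ with $J_\delta\in\ob\J$ and $C_\delta\in\ob\C$. By transposition, these amount to a single $\V$-natural pair
\[ \omega,\nu:GU\rightrightarrows U,\qquad\text{where}\quad G=\coprod_\delta\C(J_\delta,-)\otimes C_\delta . \]
The $\cS$-algebras $A$ with $\omega_A=\nu_A$ span a full sub-$\V$-category $\cP\Alg$, whose forgetful $\V$-functor we write as $U^\cP$. The objects of $\V\CAT/\C$ of this form are the \textbf{$\J$-ary varieties}, and they span a full subcategory $\Var_\J(\C)$. \qed
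\end{defn}

\begin{para}
As in \eqref{eq:hom}, we use variables to name morphisms of $\V$. Each variable occurs exactly once on each side of an equation, and the equation asserts the equality of the two evident morphisms out of the tensor product of the objects over which the variables range. \qed
\end{para}

\begin{para}\label{classical}
A $\V$-functor \textbf{creates} a limit or colimit if the given universal cylinder in its codomain has a unique lifting and this lifting is again universal. We use two classical results.
\begin{enumerate}
\item (Beck's theorem \cite[Theorem II.2.1]{Dubuc}.) If a $\V$-functor $U:\A\to\C$ has a left adjoint and creates conical coequalizers of $U$-split pairs, then the comparison $\V$-functor from $\A$ to the algebras of the induced $\V$-monad is an isomorphism.
\item (\cite[\S II.1]{Dubuc}, \cite{Street}.) The functor $\Mnd(\C)^\op\to\V\CAT/\C$ given by $\T\mapsto\T\Alg$ is fully faithful. \qed
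\end{enumerate}
\end{para}

\section{Initial algebras for bounded endofunctors with equations}\label{sec:initial}

This section involves no enrichment. We let $\B$ be a locally small cocomplete category with a factorization system $(\E,\M)$ and with arbitrary cointersections of $\E$-morphisms.

\begin{para}\label{epi}
It is well known that every $e\in\E$ is then an epimorphism (see \cite{BT}). Indeed, suppose that $ue=ve$ for distinct morphisms $u,v$ with codomain $W$, and let $Q$ be the cointersection of a large family of copies of $e$. Choosing $u$ or $v$ on each copy gives a large set of morphisms $Q\to W$, contrary to local smallness. In particular, \textit{the components of an $\E$-tight cocone are jointly epimorphic}. \qed
\end{para}

\begin{defn}\label{source}
Fix a possibly large family of objects $A$ of $\B$. A \textbf{source} is an object $Y$ of $\B$ with a morphism $p_A:Y\to A$ for each member of the family. A \textbf{morphism of sources} is a morphism of $\B$ that commutes with all the $p_A$. As in a slice category, colimits of sources are formed in $\B$. A source $Y$ is \textbf{reduced} if every morphism of sources $Y\to Y'$ that lies in $\E$ is invertible. \qed
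\end{defn}

\begin{lem}\label{reduced}
\begin{enumerate}
\item Every source $Z$ has a morphism of sources $r:Z\to Y$ with $r\in\E$ and $Y$ reduced.
\item If $Y$ is reduced, then every morphism of sources $Y\to Y'$ lies in $\M$.
\item If $Y$ is reduced, then every morphism of sources $u:Z\to Y$ extends to a morphism of sources along any morphism of sources $e:Z\to Z'$ in $\E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $r:Z\to Y$ be the cointersection of all the morphisms of sources out of $Z$ that lie in $\E$, so that $r\in\E$. If $e:Y\to Y'$ is a morphism of sources in $\E$, then $er$ is one of the morphisms being cointersected, so $ser=r$ for some $s$. Since $r$ and $e$ are epimorphisms, $se=1$ and $e$ is invertible.

(2) Factor the given morphism as $me$ with $e\in\E$ and $m\in\M$. Composition with $m$ makes the middle object a source and $e$ a morphism of sources, so $e$ is invertible.

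(3) The pushout of $e$ along $u$ is a morphism of sources in $\E$ with domain $Y$, and so is invertible.
\end{proof}

\begin{theo}\label{initial}
Let $H,G:\B\to\B$ be $\alpha$-bounded functors. Let $U:H\Alg\to\B$ be the forgetful functor, and let $\omega,\nu:GU\rightrightarrows U$ be natural transformations. Then the full subcategory $\A$ of $H\Alg$ consisting of the algebras $A$ with $\omega_A=\nu_A$ has an initial object.
\end{theo}

\begin{proof}
We use sources with one component $p_A:Y\to A$ for each algebra $(A,a)$ in $\A$. If $Y$ is a source, then $HY$ and $GY$ are sources, functorially in $Y$, with components
\[ a\circ Hp_A\qquad\text{and}\qquad \omega_A\circ Gp_A=\nu_A\circ Gp_A . \]
To say that $b:HY\to Y$ is a morphism of sources is to say that each $p_A:(Y,b)\to(A,a)$ is a homomorphism. In that case $\omega_{(Y,b)},\nu_{(Y,b)}:GY\rightrightarrows Y$ are morphisms of sources, by naturality.

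\medskip\noindent\textit{The chain.}
Let $\kappa$ be the ordinal product $\alpha\cdot\alpha$. Then $\kappa$ has cofinality $\alpha$, and the ordinals of cofinality $\alpha$ are cofinal in $\kappa$, since they include $\alpha\cdot(\beta+1)$ for each $\beta<\alpha$. By recursion on $k\le\kappa$ we construct a reduced source $Y_k$ and morphisms of sources
\[ y_{jk}:Y_j\to Y_k,\qquad h_{jk}:HY_j\to Y_k\qquad(j<k), \]
together with a morphism of sources $b_k:HY_k\to Y_k$ when $\cf k=\alpha$. In the latter case we write $\omega_k,\nu_k$ for the components of $\omega,\nu$ at $(Y_k,b_k)$. We require that
\begin{align}
&y_{jk}\,y_{ij}=y_{ik},\qquad y_{jk}\,h_{ij}=h_{ik}=h_{jk}\,Hy_{ij} &&(i<j<k),\label{eq:chain}\\
&y_{jk}\,\omega_j=y_{jk}\,\nu_j &&(j<k,\ \cf j=\alpha),\label{eq:force}\\
&b_k\,Hy_{jk}=h_{jk} &&(j<k,\ \cf k=\alpha).\label{eq:alg}
\end{align}

Given the stages below $k$, let $Z_k$ be the universal source equipped with morphisms from $Y_j$ and $HY_j$ $(j<k)$ that satisfy the relations \eqref{eq:chain} and \eqref{eq:force}. It is a coequalizer of two morphisms into $\coprod_{j<k}(Y_j+HY_j)$. Take $r:Z_k\to Y_k$ as in \ref{reduced}(1), and obtain $y_{jk}$ and $h_{jk}$ by composing with $r$. Since $r$ is an epimorphism, the $y_{jk}$ and $h_{jk}$ $(j<k)$ together are jointly epimorphic.

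Suppose that $\cf k=\alpha$. Then $Z_k=\colim_{j<k}Y_j$. Indeed, $k$ is a limit ordinal, so any cocone $(c_j)$ on this chain determines the required morphisms out of the $HY_j$, namely $c_lh_{jl}$ for any $l$ with $j<l<k$; all the relations then follow from those at stages below $k$. Hence the cocone $(y_{jk})_{j<k}$ is $\E$-tight. It is an $\M$-cocone by \ref{reduced}(2), and its diagram is $\alpha$-filtered. By boundedness,
\begin{equation}\label{eq:tight}
(Hy_{jk})_{j<k}\ \text{ and }\ (Gy_{jk})_{j<k}\ \text{ are $\E$-tight.}
\end{equation}
The $h_{jk}$ induce a morphism of sources $\colim_{j<k}HY_j\to Y_k$. By \ref{reduced}(3), it extends along the $\E$-morphism $\colim_{j<k}HY_j\to HY_k$ to give $b_k$ satisfying \eqref{eq:alg}. This completes the recursion. We claim that $B=(Y_\kappa,b_\kappa)$ is initial in $\A$.

\medskip\noindent\textit{The equation holds in $B$.}
Let $j<\kappa$ have cofinality $\alpha$. For $i<j$,
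\[ y_{j\kappa}\,b_j\,Hy_{ij}=y_{j\kappa}\,h_{ij}=h_{i\kappa}=b_\kappa\,Hy_{j\kappa}\,Hy_{ij}. \]
The $Hy_{ij}$ are jointly epimorphic by \eqref{eq:tight}, so $y_{j\kappa}:(Y_j,b_j)\to B$ is a homomorphism. By naturality and \eqref{eq:force},
\[ \omega_\kappa\,Gy_{j\kappa}=y_{j\kappa}\,\omega_j=y_{j\kappa}\,\nu_j=\nu_\kappa\,Gy_{j\kappa}. \]
These $j$ are cofinal in $\kappa$, so the corresponding $Gy_{j\kappa}$ are jointly epimorphic by \eqref{eq:tight}. Hence $\omega_\kappa=\nu_\kappa$.

\medskip\noindent\textit{Initiality.}
For each $(A,a)$ in $\A$, the component $p_A:B\to A$ is a homomorphism. Let $f,g:B\rightrightarrows A$ be any two homomorphisms, and put $y_{\kappa\kappa}=1$. We show that $fy_{k\kappa}=gy_{k\kappa}$ by induction on $k\le\kappa$. For $j<k$,
\[ fy_{k\kappa}\,y_{jk}=fy_{j\kappa}\qquad\text{and}\qquad fy_{k\kappa}\,h_{jk}=fb_\kappa\,Hy_{j\kappa}=a\circ H(fy_{j\kappa}), \]
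and likewise for $g$. By the inductive hypothesis, $fy_{k\kappa}$ and $gy_{k\kappa}$ therefore agree on the jointly epimorphic family of all $y_{jk}$ and $h_{jk}$. The case $k=\kappa$ gives $f=g$.
\end{proof}

\begin{rmk}
If the product of all the objects of $\A$ existed in $\B$, then a reduced source would be an $\M$-morphism into that product, and we would be constructing its least subalgebra. When $\M$ consists of monomorphisms, this picture accounts for the equation too. Coequalizers then lie in $\E$, so parallel morphisms of sources into a reduced source are equal. Thus $\omega_\alpha=\nu_\alpha$, and the construction can stop at stage $\alpha$. The relation \eqref{eq:force} and the length $\alpha\cdot\alpha$ serve only to accommodate factorization systems such as (isomorphisms, all morphisms). \qed
\end{rmk}

\section{Monadicity of \texorpdfstring{$\J$}{J}-ary varieties}\label{sec:monadic}

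We return to the setting of \ref{assumptions}, and fix a diagrammatic $\J$-presentation $\cP$, with $H$, $G$, $\omega$, $\nu$ as in \ref{presentation}.

\begin{prop}\label{free}
The ordinary functor $U^\cP_0:\cP\Alg_0\to\C_0$ has a left adjoint.
\end{prop}

\begin{proof}
For $C\in\ob\C$, the functor $(-)\otimes C:\V_0\to\C_0$ preserves colimits. It sends $\E$ into $\E_\C$, because its right adjoint $\C(C,-)$ sends $\M_\C$ into $\M$. It therefore preserves tight cocones, and so $\C(J,-)\otimes C$ is $\alpha$-bounded for each $J\in\ob\J$. Constant functors are $\alpha$-bounded, and so are small coproducts of $\alpha$-bounded functors, since $\E_\C$ is closed under coproducts. Hence $G$ and $X+H(-)$ are $\alpha$-bounded for every $X\in\ob\C$.

An algebra for $X+H(-)$ is an $\cS$-algebra $A$ with a morphism $X\to A$, and $\omega_A,\nu_A$ are natural in such algebras. By \ref{initial}, the comma category $X\downarrow U^\cP_0$ has an initial object.
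\end{proof}

\begin{lem}\label{creates}
$U^\cP$ creates small weighted limits, and it creates those small weighted colimits that are preserved by every $\C(J,-)$ with $J\in\ob\J$.
\end{lem}

\begin{proof}
Let $D$ be a small diagram in $\cP\Alg$, with $\V$-natural structure morphism $d:HUD\to UD$, and let $W$ be a weight. We write $\lambda_w$ for the components of a cylinder $\lambda$, where the variable $w$ ranges over the values of $W$.

Let $L=W*UD$, with colimit cylinder $\lambda$, and suppose that each $\C(J,-)$ preserves this colimit. Then $H$ and $G$ preserve it. So there is exactly one $l:HL\to L$ with $l\circ H\lambda_w=\lambda_w\circ d$, and this is the condition for $\lambda$ to lift to $\cS\Alg$. For each $\cS$-algebra $B$, the pair \eqref{eq:hom} defining $\cS\Alg(L,B)$ is the $W$-weighted limit of the pairs defining $\cS\Alg(D-,B)$. Since limits commute with equalizers, $(L,l)$ is the colimit $W*D$ in $\cS\Alg$. It lies in $\cP\Alg$ because $G\lambda$ is a colimit cylinder and, by $\V$-naturality,
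\[ \omega_L\circ G\lambda_w=\lambda_w\circ\omega_D=\lambda_w\circ\nu_D=\nu_L\circ G\lambda_w . \]

If instead $L=\{W,UD\}$, with limit cylinder $\lambda$, then there is exactly one $l:HL\to L$ with $\lambda_w\circ l=d\circ H\lambda_w$. The same interchange of limits, applied to $\cS\Alg(B,L)$, shows that $(L,l)$ is the limit $\{W,D\}$ in $\cS\Alg$. Finally, $\lambda_w\circ\omega_L=\omega_D\circ G\lambda_w=\nu_D\circ G\lambda_w=\lambda_w\circ\nu_L$, so $\omega_L=\nu_L$.
\end{proof}

\begin{theo}\label{monadic}
For every diagrammatic $\J$-presentation $\cP$, there is a $\J$-ary $\V$-monad $\T_\cP$ with $\cP\Alg\cong\T_\cP\Alg$ in $\V\CAT/\C$.
\end{theo}

\begin{proof}
Let $\eta_X:X\to U^\cP FX$ be the universal morphism given by \ref{free}. For each $\cP$-algebra $A$, it induces a morphism $\varphi:\cP\Alg(FX,A)\to\C(X,U^\cP A)$ in $\V$. By \ref{creates}, $\cP\Alg$ has cotensors and $U^\cP$ preserves them. So for each $V\in\ob\V$ the map $\V_0(V,\varphi)$ may be identified with the bijection
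\[ \cP\Alg_0(FX,[V,A])\longrightarrow\C_0(X,U^\cP[V,A]). \]
Hence $\varphi$ is invertible, and $F$ extends to a left $\V$-adjoint of $U^\cP$. Let $\T_\cP$ be the induced $\V$-monad.

Split coequalizers are preserved by all $\V$-functors, so $U^\cP$ creates coequalizers of $U^\cP$-split pairs by \ref{creates}. Thus $\cP\Alg\cong\T_\cP\Alg$ over $\C$ by \ref{classical}(1). By eleuthericity and \ref{creates}, $U^\cP$ also creates $\Phi_\J$-colimits, and hence preserves them, as they exist in $\C$. The left adjoint $F$ preserves them too, so $\T_\cP$ is $\J$-ary.
\end{proof}

\section{The duality between \texorpdfstring{$\J$}{J}-ary varieties and \texorpdfstring{$\J$}{J}-ary monads}\label{sec:duality}

\begin{prop}\label{standard}
For every $\J$-ary $\V$-monad $\T$, there is a diagrammatic $\J$-presentation $\cP_\T$ with $\T\Alg\cong\cP_\T\Alg$ in $\V\CAT/\C$.
\end{prop}

\begin{proof}
Let $\cS$ have one symbol $\sigma_J$ of arity $J$ and parameter $TJ$ for each $J\in\ob\J$. For $J,K\in\ob\J$, impose the equations
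\begin{align}
\sigma_J(x)\circ\eta_J&=x &&\bigl(x\in\C(J,A)\bigr),\label{eq:unit}\\
\sigma_J\bigl(\sigma_K(x)\circ f\bigr)&=\sigma_K(x)\circ\mu_K\circ Tf &&\bigl(x\in\C(K,A),\ f\in\C(J,TK)\bigr).\label{eq:assoc}
\end{align}
Their sides are built from the operations and composition, and so are $\V$-natural in $A\in\cS\Alg$. They are thus diagrammatic equations, the first with arity and parameter $J$, and the second with arity $K$ and parameter $\C(J,TK)\otimes TJ$. This defines $\cP_\T$.

By density, each $A\in\ob\C$ is the $\Phi_\J$-colimit $\C(\iota-,A)*\iota$. If $Q$ is any of $1$, $T$, $TT$, then $Q$ preserves this colimit, which gives
\begin{equation}\label{eq:end}
\C(QA,B)\;\cong\;\int_{J}\V\bigl(\C(J,A),\C(QJ,B)\bigr),\qquad g\mapsto(x\mapsto g\circ Qx).
\end{equation}
The end is a subobject of the corresponding product. So a factor $Qx$ may be cancelled on the right of an equation that holds for $x\in\C(J,A)$ and all $J\in\ob\J$.

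In a $\cP_\T$-algebra, substitute $f=\eta_K\circ g$ with $g\in\C(J,K)$ into \eqref{eq:assoc}. Using \eqref{eq:unit}, we get $\sigma_J(x\circ g)=\sigma_K(x)\circ Tg$, so the family $(\sigma_J)$ is $\V$-natural in $J$. By \eqref{eq:end}, such $\V$-natural families correspond bijectively to morphisms $a:TA\to A$, by $\sigma_J(x)=a\circ Tx$. In terms of $a$, equations \eqref{eq:unit} and \eqref{eq:assoc} read
\[ a\circ\eta_A\circ x=x,\qquad a\circ Ta\circ TTx\circ Tf=a\circ\mu_A\circ TTx\circ Tf . \]
Cancelling $x$ in the first, and $Tf$ and then $TTx$ in the second, we find that they are equivalent to $a\circ\eta_A=1$ and $a\circ Ta=a\circ\mu_A$. So $\cP_\T$-algebra structures on $A$ correspond bijectively to $\T$-algebra structures.

Lastly, $\T\Alg(A,B)$ is the equalizer of the pair $\C(A,B)\rightrightarrows\C(TA,B)$ sending $g$ to $g\circ a$ and $b\circ Tg$. Composing this pair with the monomorphism $\C(TA,B)\to\prod_J\V(\C(J,A),\C(TJ,B))\cong\C(HA,B)$ given by \eqref{eq:end} yields the pair \eqref{eq:hom}. Hence the two hom-objects are the same subobject of $\C(A,B)$, and the bijection on objects is an isomorphism of $\V$-categories over $\C$.
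\end{proof}

\begin{theo}\label{duality}
Under the assumptions of \ref{assumptions}, there is an equivalence of categories
\[ \Var_\J(\C)\;\simeq\;\Mnd_\J(\C)^\op \]
under which $\cP\Alg$ corresponds to $\T_\cP$.
\end{theo}

\begin{proof}
By \ref{classical}(2), $\Mnd_\J(\C)^\op$ is equivalent to the full subcategory of strictly $\J$-monadic objects of $\V\CAT/\C$. This subcategory contains $\Var_\J(\C)$ by \ref{monadic}, and each of its objects is isomorphic to a $\J$-ary variety by \ref{standard}.
\end{proof}

\noindent In \cite{Diag}, the monadicity theorem is also stated for equations given by pairs of Kleisli morphisms, and $\T_\cP$ is described as a quotient. We conclude by recovering these statements.

\begin{cor}\label{quotient}
Let $\T$ be a $\J$-ary $\V$-monad, and let $\sfE$ be a small family of pairs $t_\delta,u_\delta:C_\delta\rightrightarrows TJ_\delta$ with $J_\delta\in\ob\J$. Then the full sub-$\V$-category of $\T$-algebras $(A,a)$ satisfying
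\[ a\circ Tx\circ t_\delta=a\circ Tx\circ u_\delta\qquad\bigl(x\in\C(J_\delta,A)\bigr) \]
for all $\delta$ is isomorphic over $\C$ to $(\T/\sfE)\Alg$ for a $\J$-ary $\V$-monad $\T/\sfE$. The induced morphism $q:\T\to\T/\sfE$ is universal among morphisms of $\V$-monads $\lambda:\T\to\T'$ with $\lambda_{J_\delta}t_\delta=\lambda_{J_\delta}u_\delta$ for all $\delta$.
\end{cor}

\begin{proof}
For the first claim, adjoin the equations $\sigma_{J_\delta}(x)\circ t_\delta=\sigma_{J_\delta}(x)\circ u_\delta$ to $\cP_\T$ and apply \ref{monadic}. By \ref{classical}(2), a morphism $\lambda$ factors through $q$, necessarily uniquely, if and only if every $\T'$-algebra $(A,a')$ restricts along $\lambda$ to a $\T$-algebra satisfying $\sfE$. This says that $a'\circ T'x\circ\lambda_{J_\delta}t_\delta=a'\circ T'x\circ\lambda_{J_\delta}u_\delta$, which certainly holds if $\lambda_{J_\delta}t_\delta=\lambda_{J_\delta}u_\delta$. For the converse, take $A$ to be free on $J_\delta$ and $x$ to be the unit.
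\end{proof}

\begin{rmk}
For the forgetful $\V$-functor $U^\T:\T\Alg\to\C$, the $\V$-functor $\C(J,U^\T-)$ is represented by the free algebra on $J$. By the Yoneda lemma, every $\V$-natural transformation $\C(J,U^\T-)\to\C(C,U^\T-)$ therefore has the form $x\mapsto a\circ Tx\circ t$ for a unique $t:C\to TJ$. So \ref{quotient} applies to diagrammatic equations on any strictly $\J$-monadic $\V$-category, which gives \cite[Theorem 4.9]{Diag}. Taking $\T$ to be the monad $\T_\cS$ presented by $\cS$ with no equations, we obtain $\T_\cP\cong\T_\cS/\sfE$, as in \cite[Theorem 5.20]{Diag}. \qed
\end{rmk}

\end{document}
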